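\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Flin}{\mathcal F_{\mathrm{lin}}}
\newcommand{\freg}{f_{\mathrm{reg}}}
\newcommand{\wh}{\widehat}
\newcommand{\argmin}{\mathop{\mathrm{arg\,min}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{informaltheorem}{Theorem}
\renewcommand{\theinformaltheorem}{\Alph{informaltheorem}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{An Elementary Proof for Distribution-Free Robust Regression}
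\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy proved that a bound $m^2$ on the conditional second moment of the response suffices to compete with the best linear predictor, whatever the law of the covariates. Their estimator has excess risk of order $m^2(d\log(en/d)+\log(1/\delta))/n$ with probability $1-\delta$, and their result covers every VC-subgraph class of dimension $d$. We give a short proof of this theorem in the same generality. The estimator solves one min-max problem built from truncated loss differences, and the only external result in its analysis is the Sauer--Shelah lemma. Sample splitting, median-of-means, chaining and local Rademacher complexities are not needed. In addition, the constants are explicit and the estimator does not depend on $\delta$.

\medskip
\noindent\textbf{MSC2020 Subject Classifications:} 62J05; 62G35; 68Q32.
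\end{abstract}

\section{Introduction}

Let $(X_i,Y_i)_{i=1}^n$ be independent copies of a pair $(X,Y)\in\R^d\times\R$ with unknown law $P$. The \emph{risk} of a function $g:\R^d\to\R$ is $R(g)=\E(g(X)-Y)^2$. Given a reference class $\F$, such as $\Flin=\{\langle w,\cdot\rangle:w\in\R^d\}$, the goal is to compute from the sample a function $\wh g$ whose \emph{excess risk}
\[
R(\wh g)-\inf_{f\in\F}R(f)
\]
is small with high probability. The law of $X$ is arbitrary, and the response is subject to a single condition, which allows heavy tails.

\begin{assumption}\label{ass}
For a known $m>0$, we have $\E[Y^2\mid X=x]\le m^2$ for all $x$.
\end{assumption}

Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{MVZ} showed that such a condition is necessary. Their main theorem states that it is also sufficient for a nearly optimal excess risk with an exponential tail. Their estimator has several stages, and its analysis draws on empirical process theory, robust mean estimation and aggregation. This raises the following question.

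\begin{framed}
\noindent Can the same guarantee be obtained by optimizing a single criterion, with a proof from first principles?
\end{framed}

\noindent We show that it can. The formal statement is Theorem~\ref{thm:main}.

\begin{informaltheorem}[Informal]
Let $\F$ be $\Flin$ or any VC-subgraph class of dimension $d\le n$. Under Assumption~\ref{ass}, one min-max estimator $\wh g$ satisfies, for every $\delta\in(0,1)$ and an absolute constant $c$,
\[
\P\bigg(R(\wh g)-\inf_{f\in\F}R(f)\le c\,\frac{m^2(d\log(en/d)+\log(1/\delta))}{n}\bigg)\ge1-\delta .
\]
\end{informaltheorem}

The proof rests on two observations. First, truncating a loss difference at a \emph{constant} multiple of $m^2$ already gives exponential deviations, at the price of an error equal to a small multiple of the squared distance between the two predictors. Second, some midpoint of two predictors beats every predictor in the class by a fixed multiple of that squared distance. This margin pays for the error.

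\subsection{Summary of contributions and structure of the paper}

\begin{itemize}
\item Section~\ref{sec:known} recalls the theorem of \cite{MVZ} and the tools in its original proof.
\item Section~\ref{sec:main} defines the estimator and derives the theorem from three short lemmas. It then records consequences for expected risk, finite dictionaries and corrupted samples.
\item Section~\ref{sec:proofs} proves the three lemmas.
\end{itemize}

\subsection{Related work}

\paragraph{Distribution-free regression.}
Bounds in expectation without conditions on $X$ go back to Gy\"orfi, Kohler, Krzy\.zak and Walk \cite[Theorem 11.3]{GKKW} and to Forster and Warmuth \cite{FW}. Truncating predictions at level $m$ comes from \cite{GKKW}, and truncating the whole class before estimation is the first step of \cite{MVZ}. The high-probability bounds of van der Hoeven, Zhivotovskiy and Cesa-Bianchi \cite{HZC} for linear regression concern bounded problems. Recently, Tajdini, Lee, Scarlett and Jamieson \cite{TLSJ} used the theorem of \cite{MVZ} as a black box to treat responses of infinite variance. We know of no proof of that theorem other than the original one.

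\paragraph{Min-max estimators and truncation.}
The closest precursor of our criterion is due to Audibert and Catoni \cite{AC}, who introduced min-max estimation with truncated loss differences. Their estimator is linear, and its guarantee involves a bounded parameter set and fourth moments of the covariates. Min-max combinations of bounded test statistics also underlie the $\rho$-estimators of Baraud, Birg\'e and Sart \cite{BBS}. Our criterion differs from that of \cite{AC} mainly by a quadratic offset and by the use of midpoints of truncated functions.

\paragraph{Aggregation and offsets.}
The use of curvature to obtain optimal deviations over a non-convex class originates with Audibert's star algorithm \cite{Aud} and with Lecu\'e and Mendelson \cite{LM}. Midpoints appear in \cite{Men}, in \cite{MVZ}, and in the midpoint estimator of Kanade, Rebeschini and Va\v{s}kevi\v{c}ius \cite{KRV}. Our Lemma~\ref{lem:mid} is a variant, for midpoints and the population risk, of the geometric inequality that Liang, Rakhlin and Sridharan \cite[Lemma 1]{LRS} proved for the star algorithm.

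\paragraph{Symmetrization and counting.}
Lemma~\ref{lem:dev} uses the ghost sample of Vapnik and Chervonenkis \cite{VC} inside an exponential moment, in the manner of Catoni \cite{Cat}. It keeps a negative quadratic term through the symmetrization, as in \cite{LRS,ZH}. Rounding function values in order to apply the Sauer--Shelah lemma is a standard device; see \cite[Chapter 12]{AB}. Our contribution is the combination of these ideas, which removes the intermediate stages of the original argument.

\subsection{Notation}

Put $Z=(X,Y)$ and $Z_i=(X_i,Y_i)$, and write $Pu=\E u(Z)$ and $P_nu=\frac1n\sum_{i=1}^nu(Z_i)$. The norm of $L_2(P_X)$ is $\|\cdot\|$. Truncation at level $b>0$ is denoted by $[t]_b=\max(-b,\min(b,t))$. The regression function $\freg(x)=\E[Y\mid X=x]$ satisfies $|\freg|\le m$ under Assumption~\ref{ass}, and
\begin{equation}\label{eq:risk}
R(f)=\|f-\freg\|^2+R(\freg).
\end{equation}

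For a nonempty class $\G$ of functions, $\G_+=\{(a+b)/2:a,b\in\G\}$ is its set of midpoints. We write $\Pi_\G(k)$ for the largest number of distinct restrictions of $\G$ to $k$ points of its domain.

A class $\F$ is \emph{VC-subgraph of dimension at most $d$} if the sets $\{(x,t):t\le f(x)\}$, $f\in\F$, shatter no $d+1$ points. This holds for $\Flin$. Indeed, given $d+1$ points $(x_i,t_i)$, take $\lambda\ne0$ with $\sum_i\lambda_ix_i=0$. If $w$ picked out $\{i:\lambda_i>0\}$ and $w'$ its complement, then $\sum_i\lambda_i\langle w-w',x_i\rangle$ would be positive, which is impossible.

We use one external result, the \emph{Sauer--Shelah lemma} \cite{Sau,She,VC}: a family of sets that shatters no $d+1$ points has at most $\sum_{i\le d}\binom Mi\le(eM/d)^d$ traces on any set of at most $M$ points, for $M\ge d\ge1$.

As in \cite{MVZ}, suprema and estimators are assumed measurable. This can always be arranged for countable classes. For $\Flin$ one may work with $w\in\mathbf Q^d$ throughout, since by dominated convergence this leaves $\inf_wR([\langle w,\cdot\rangle]_m)$ unchanged.

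\section{The known result and its original proof}\label{sec:known}

\paragraph{The statement.}
Theorem 3 of \cite{MVZ} concerns $\Flin$ or any VC-subgraph class of dimension $d\le n$. Under Assumption~\ref{ass}, it provides an estimator, depending on $m$ and $\delta$, whose excess risk is at most $cm^2(d\log(n/d)+\log(1/\delta))/n$ with probability $1-\delta$.

We write $\log(en/d)$ for the logarithm. For $n\ge2d$ this changes only the constant, and near $n=d$ it is how the statement has to be read.\footnote{Let $n=d\ge2$, let $X$ be uniform on the standard basis, and let $Y=m\langle\sigma,X\rangle$ for a uniformly drawn sign vector $\sigma$. Each basis vector is missing from the sample with probability at least $1/4$. Given this, any estimator errs there by at least $m$ with probability at least $1/2$. The fraction of basis vectors with such an error therefore has mean at least $1/8$. Hence, for some $\sigma$, the excess risk is at least $m^2/16$ with probability at least $1/16$. With $\log(n/d)=0$ and $\delta=1/20$, the literal bound would be $O(m^2/d)$.}

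\paragraph{The original argument.}
The sample is cut into three parts. The first produces an empirical $L_1$ net of the truncated class. Showing that this net is accurate under $P$ takes covering number bounds, Dudley's entropy integral and the localization theorem of \cite{BBM}, which relies on Talagrand's inequality. The second part filters the net by a median-of-means tournament, analyzed with the median-of-means deviation bound and Bernstein's inequality. The third part runs a min-max median-of-means procedure on the midpoints of the survivors. The errors of the last two stages are then balanced through the random diameter of the surviving set.

\paragraph{What replaces it.}
We round the \emph{values} of the predictors instead of building a net. This needs no data and no probabilistic estimate. We also add a quadratic offset to the loss difference, so that the min-max criterion becomes an upper confidence bound for the excess risk. This makes the filtering stage unnecessary. One probabilistic estimate remains, and it follows from Jensen's and Markov's inequalities.

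\section{A min-max estimator with exponential tails}\label{sec:main}

\subsection{The estimator and its guarantee}

\begin{theorem}\label{thm:main}
Let $n\ge d\ge1$, and let $\F$ be $\Flin$ or any nonempty VC-subgraph class of dimension at most $d$. Under Assumption~\ref{ass}, the estimator $\wh g$ defined below satisfies, for every $\delta\in(0,1)$,
\[
\P\bigg(R(\wh g)-\inf_{f\in\F}R(f)\le5760\,m^2\,\frac{10\,d\log(en/d)+\log(1/\delta)}{n}\bigg)\ge1-\delta .
\]
\end{theorem}

We have not optimized the constants. Like the estimator of \cite{MVZ}, ours needs to know $m$, and we make no claim of computational efficiency.

\begin{framed}
\noindent\textbf{The estimator of Theorem~\ref{thm:main}}
\begin{enumerate}
\item Let $K=\lceil n/d\rceil$ and $\tau_j=m(2j/K-1)$ for $j=0,\dots,K$. Let $q(t)$ be the largest $\tau_j$ not exceeding $[t]_m$, and set $\G=\{q\circ f:f\in\F\}$.
\item With $B=720m^2$, return
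\[
\wh g\in\argmin_{g\in\G_+}\ \max_{f\in\G}\ T(g,f),\qquad T(g,f)=\frac1n\sum_{i=1}^n\big[u_{g,f}(X_i,Y_i)\big]_B,
\]
where
\[
u_{g,f}(x,y)=(g(x)-y)^2-(f(x)-y)^2+\tfrac1{20}(g(x)-f(x))^2 .
\]
\end{enumerate}
\end{framed}

For a given sample, $T$ takes finitely many values, so the minimum and the maximum are attained. Ties may be broken arbitrarily.

We now state the three lemmas, whose proofs are in Section~\ref{sec:proofs}. The first says that rounding costs little and leaves few restrictions to any sample.

\begin{lemma}\label{lem:round}
In the setting of Theorem~\ref{thm:main},
\[
\inf_{f\in\G}R(f)\le\inf_{f\in\F}R(f)+\frac{8m^2d}{n}\qquad\text{and}\qquad\Pi_\G(2n)\le(en/d)^{3d}.
\]
\end{lemma}

The second provides a midpoint that beats the entire class with a quadratic margin. This midpoint depends on $P$ and is used only in the analysis.

\begin{lemma}\label{lem:mid}
Suppose that $\E Y^2<\infty$, and let $\G$ be a nonempty, uniformly bounded class. For every $\eta>0$ there is $g_\eta\in\G_+$ such that
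\[
R(g_\eta)-R(f)+\tfrac1{10}\|g_\eta-f\|^2\le\eta\qquad\text{for all }f\in\G .
\]
\end{lemma}

The third is a uniform deviation bound for truncated means. It requires only second moments.

\begin{lemma}\label{lem:dev}
Let $\U\subset L_2(P)$ be a class of functions with $\Pi_\U(2n)\le N$. Let $B>0$ and $\delta\in(0,1)$. With probability at least $1-\delta$, every $u\in\U$ satisfies
\[
\big|P_n[u]_B-Pu\big|\le\frac{9}{4B}\,Pu^2+\frac{4B\log(2N/\delta)}{n}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in\G_+$ and $f\in\G$. Then $u_{g,f}(x,y)=2(g(x)-f(x))(h(x)-y)$, where $h=\frac{21}{40}g+\frac{19}{40}f$ is bounded by $m$. Assumption~\ref{ass} gives $\E[(h(X)-Y)^2\mid X]\le4m^2$. Hence
\[
Pu_{g,f}=R(g)-R(f)+\tfrac1{20}\|g-f\|^2\qquad\text{and}\qquad Pu_{g,f}^2\le16m^2\|g-f\|^2 .
\]
Each $u_{g,f}$ is determined pointwise by three elements of $\G$, so Lemma~\ref{lem:dev} applies to these functions with $N=\Pi_\G(2n)^3$. Our choice of $B$ makes $\frac{9}{4B}\cdot16m^2=\frac1{20}$. Put $r=4B\log(2N/\delta)/n$. With probability at least $1-\delta$, for all $g\in\G_+$ and $f\in\G$,
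\begin{equation}\label{eq:sandwich}
R(g)-R(f)-r\ \le\ T(g,f)\ \le\ R(g)-R(f)+\tfrac1{10}\|g-f\|^2+r .
\end{equation}
On this event, for every $\eta>0$,
\[
R(\wh g)-\inf_{f\in\G}R(f)\ \le\ \max_{f\in\G}T(\wh g,f)+r\ \le\ \max_{f\in\G}T(g_\eta,f)+r\ \le\ 2r+\eta .
\]
The first step is the left half of \eqref{eq:sandwich}, the second is the definition of $\wh g$, and the third is the right half of \eqref{eq:sandwich} together with Lemma~\ref{lem:mid}. Letting $\eta\to0$ gives
\begin{equation}\label{eq:general}
R(\wh g)-\inf_{f\in\G}R(f)\le5760\,m^2\,\frac{3\log\Pi_\G(2n)+\log(2/\delta)}{n}.
\end{equation}
The theorem follows from Lemma~\ref{lem:round}, since $8d+5760\log2\le5760\,d\log(en/d)$.
\end{proof}

\subsection{Some consequences}

\paragraph{Expected risk.}
Since $\wh g$ does not depend on $\delta$, the tail bound can be integrated:
\[
\E R(\wh g)-\inf_{f\in\F}R(f)\le5760\,m^2\,\frac{10\,d\log(en/d)+1}{n}.
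\]

\paragraph{Finite dictionaries.}
The derivation of \eqref{eq:general} applies to any class $\G$ bounded by $m$ with $\Pi_\G(2n)<\infty$. For a finite class $\F$ of possibly unbounded functions, take $\G=\{[f]_m:f\in\F\}$. Truncation does not increase the risk, by \eqref{eq:risk}. The excess risk over $\F$ is therefore at most $5760\,m^2\log(2|\F|^3/\delta)/n$ with probability at least $1-\delta$. This recovers the aggregation result \cite[Theorem 4]{MVZ}.

\paragraph{Corrupted samples.}
Suppose that an adversary inspects the sample and replaces at most $k$ observations. Every $T(g,f)$ moves by at most $2Bk/n$, so \eqref{eq:sandwich} holds with $r+2Bk/n$ in place of $r$. The same estimator then satisfies Theorem~\ref{thm:main} with the additional term $2880\,m^2k/n$.

\section{Deferred proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:round}}

Let $f\in\F$. Since $|\freg|\le m$, identity \eqref{eq:risk} gives $R([f]_m)\le R(f)$. Rounding moves $[f(x)]_m$ by at most $2m/K\le2md/n$, and $s\mapsto(s-\freg(x))^2$ is $4m$-Lipschitz on $[-m,m]$. Using \eqref{eq:risk} again, we get $R(q\circ f)\le R([f]_m)+8m^2d/n$, which proves the first claim.

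The value $q(f(x))$ is determined by which of the inequalities $\tau_j\le f(x)$, $1\le j\le K$, hold. So the restriction of $q\circ f$ to $x_1,\dots,x_{2n}$ is determined by the trace of the subgraph of $f$ on the at most $2nK$ points $(x_i,\tau_j)$. As $K\le2n/d$, the Sauer--Shelah lemma gives
\[
\Pi_\G(2n)\le(2enK/d)^d\le(4en^2/d^2)^d\le(en/d)^{3d}.
\]

\subsection{Proof of Lemma~\ref{lem:mid}}

Choose $a\in\G$ that minimizes $R$ over $\G$ to within $\eta$. Then choose $b\in\G$ that minimizes the bounded functional $f\mapsto R(f)-\frac15\|f-a\|^2$ over $\G$ to within $\eta/2$. Set $g_\eta=(a+b)/2$. By the parallelogram identity and the triangle inequality, for every $f\in\G$,
\begin{align*}
R(g_\eta)&=\tfrac12R(a)+\tfrac12R(b)-\tfrac14\|b-a\|^2\le R(b)-\tfrac14\|b-a\|^2+\tfrac\eta2,\\
\tfrac1{10}\|g_\eta-f\|^2&\le\tfrac15\|g_\eta-a\|^2+\tfrac15\|f-a\|^2=\tfrac1{20}\|b-a\|^2+\tfrac15\|f-a\|^2 .
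\end{align*}
Adding these two lines and using the choice of $b$, we obtain
\[
R(g_\eta)+\tfrac1{10}\|g_\eta-f\|^2\le\Big(R(b)-\tfrac15\|b-a\|^2\Big)+\tfrac15\|f-a\|^2+\tfrac\eta2\le R(f)+\eta .
\]

\subsection{Proof of Lemma~\ref{lem:dev}}

Dividing every $u$ by $4B$, we may assume that $B=1/4$. Let $\Delta(s,t)=s-t-8t^2$. For $|s|,|t|\le1/4$,
\begin{equation}\label{eq:cosh}
\frac{e^{\Delta(s,t)}+e^{\Delta(t,s)}}2=e^{-4s^2-4t^2}\cosh\big(s+4s^2-t-4t^2\big)\le1 .
\end{equation}
Indeed, the argument $\xi$ of $\cosh$ satisfies $|\xi|\le2|s|+2|t|$, so $\cosh\xi\le e^{\xi^2/2}\le e^{4s^2+4t^2}$.

Let $\V=\{\pm[u]_{1/4}:u\in\U\}$, and let $Z_1',\dots,Z_n'$ be an independent copy of the sample. Writing $\E'$ for expectation over this copy, define
\[
W=\sup_{v\in\V}n\big(P_nv-Pv-8Pv^2\big)=\sup_{v\in\V}\E'\sum_{i=1}^n\Delta\big(v(Z_i),v(Z_i')\big).
\]
Let $A$ be the random set of vectors $(s_i,t_i)_{i\le n}=(v(Z_i),v(Z_i'))_{i\le n}$ obtained as $v$ ranges over $\V$. It has at most $2N$ elements. By Jensen's inequality,
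\[
\E e^W\le\E\max_{(s,t)\in A}\prod_{i=1}^ne^{\Delta(s_i,t_i)} .
\]
For any $I\subset\{1,\dots,n\}$, exchanging $Z_i$ with $Z_i'$ for all $i\in I$ preserves the joint law of the two samples. We average over $I$, bound the maximum by a sum, and apply \eqref{eq:cosh}:
\begin{align*}
\E e^W&\le\E\,\frac1{2^n}\sum_I\ \max_{(s,t)\in A}\ \prod_{i\notin I}e^{\Delta(s_i,t_i)}\prod_{i\in I}e^{\Delta(t_i,s_i)}\\
&\le\E\sum_{(s,t)\in A}\ \prod_{i=1}^n\frac{e^{\Delta(s_i,t_i)}+e^{\Delta(t_i,s_i)}}2\ \le\ 2N .
\end{align*}
By Markov's inequality, $W\le\log(2N/\delta)$ with probability at least $1-\delta$. Since $\V=-\V$, on this event every $v\in\V$ satisfies
\[
|P_nv-Pv|\le8Pv^2+\frac{\log(2N/\delta)}n .
\]
Finally, for $v=[u]_{1/4}$ we have $v^2\le u^2$ and $|u-v|=\max(|u|-\frac14,0)\le u^2$. Therefore $|P_nv-Pu|\le9Pu^2+\log(2N/\delta)/n$, which is the claim for $B=1/4$.

{\small
\begin{thebibliography}{99}

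\bibitem{AB} M.~Anthony and P.~L. Bartlett. \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press, 1999.

\bibitem{Aud} J.-Y. Audibert. Progressive mixture rules are deviation suboptimal. In \emph{Advances in Neural Information Processing Systems 20}, 2008.

\bibitem{AC} J.-Y. Audibert and O.~Catoni. Robust linear least squares regression. \emph{Ann. Statist.}, 39(5):2766--2794, 2011.

\bibitem{BBS} Y.~Baraud, L.~Birg\'e, and M.~Sart. A new method for estimation and model selection: $\rho$-estimation. \emph{Invent. Math.}, 207:425--517, 2017.

\bibitem{BBM} P.~L. Bartlett, O.~Bousquet, and S.~Mendelson. Local Rademacher complexities. \emph{Ann. Statist.}, 33(4):1497--1537, 2005.

\bibitem{Cat} O.~Catoni. \emph{PAC-Bayesian Supervised Classification: The Thermodynamics of Statistical Learning}. IMS Lecture Notes--Monograph Series 56, 2007.

\bibitem{FW} J.~Forster and M.~K. Warmuth. Relative expected instantaneous loss bounds. \emph{J. Comput. System Sci.}, 64(1):76--102, 2002.

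\bibitem{GKKW} L.~Gy\"orfi, M.~Kohler, A.~Krzy\.zak, and H.~Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.

\bibitem{HZC} D.~van der Hoeven, N.~Zhivotovskiy, and N.~Cesa-Bianchi. High-probability risk bounds via sequential predictors. arXiv:2308.07588, 2023.

\bibitem{KRV} V.~Kanade, P.~Rebeschini, and T.~Va\v{s}kevi\v{c}ius. Exponential tail local Rademacher complexity risk bounds without the Bernstein condition. arXiv:2202.11461, 2022.

\bibitem{LM} G.~Lecu\'e and S.~Mendelson. Aggregation via empirical risk minimization. \emph{Probab. Theory Related Fields}, 145:591--613, 2009.

\bibitem{LRS} T.~Liang, A.~Rakhlin, and K.~Sridharan. Learning with square loss: Localization through offset Rademacher complexity. In \emph{Conference on Learning Theory}, 2015. arXiv:1502.06134.

\bibitem{Men} S.~Mendelson. An unrestricted learning procedure. \emph{J. ACM}, 66(6), 2019.

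\bibitem{MVZ} J.~Mourtada, T.~Va\v{s}kevi\v{c}ius, and N.~Zhivotovskiy. Distribution-free robust linear regression. \emph{Math. Stat. Learn.}, 4:253--292, 2021. Theorem numbers follow arXiv:2102.12919.

\bibitem{Sau} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{She} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{TLSJ} A.~Tajdini, J.~C.~H. Lee, J.~Scarlett, and K.~Jamieson. Optimal linear regression without a variance. arXiv:2611.27983, 2026.

\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16(2):264--280, 1971.

\bibitem{ZH} N.~Zhivotovskiy and S.~Hanneke. Localization of VC classes: Beyond local Rademacher complexities. \emph{Theoret. Comput. Sci.}, 742:27--49, 2018.

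\end{thebibliography}
}

\end{document}
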